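\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\pay}{\mathsf{pay}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\Safe}{\mathsf{Safe}}
\newcommand{\Buchi}{\textsf{B\"uchi}}
\newcommand{\coBuchi}{\textsf{co-B\"uchi}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\NEXP}{\textsf{NEXPTIME}}
\newcommand{\FPT}{\textsf{FPT}}

\title{Stackelberg-Pareto Synthesis with One Certificate and One Gadget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

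\begin{abstract}
In the Stackelberg-Pareto Synthesis problem, Player~0 must commit to a strategy
in a graph game so that he wins every play whose payoff is Pareto-optimal for
Player~1, who has several objectives. Bruy\`ere, Fievet, Raskin and Tamines
classified the complexity of this problem for nine types of $\omega$-regular
objectives, leaving a gap for co-B\"uchi objectives. We give a short proof of
their classification and close the gap. We show that a solution is certified by
a mere list of payoffs, which is checked by parsing it with a context-free
grammar. Enumerating the lists gives fixed-parameter tractability, guessing one
gives membership in \NEXP, and shortening it gives membership in \NP{} for
B\"uchi objectives. One reduction from dependency quantified Boolean formulas
then gives \NEXP-hardness for the eight other types, co-B\"uchi included.
\end{abstract}

\section{Introduction}

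Reactive synthesis is commonly phrased as a game on a graph between a system
and a hostile environment. An actual environment has goals of its own, and a
system only needs to be correct against behaviors that make sense in view of
these goals.

\emph{Stackelberg-Pareto games}~\cite{BRT21,BFRT22} are one way to express this.
The system, Player~0, commits to a strategy. The environment, Player~1, has $t$
objectives and picks a play that is consistent with this strategy and satisfies
an inclusion-maximal set of them. The \emph{Stackelberg-Pareto Synthesis
problem} (SPS problem) asks whether Player~0 has a strategy for which all such
plays satisfy his own objective. Its complexity was determined by Bruy\`ere,
Fievet, Raskin and Tamines~\cite{BFRT22}. They use three different algorithms
for the upper bounds, and three different arenas for \NEXP-hardness.

\paragraph{Contributions.}
We give a simpler proof of this classification, which is summarized in
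Table~\ref{tab:results}. We also strengthen it: for co-B\"uchi objectives,
\cite{BFRT22} places the problem between \NP{} and \NEXP{} and asks for its
exact complexity. We are not aware of an earlier answer.

\begin{table}[ht]
\centering
\caption{Complexity of the SPS problem. It is also fixed-parameter tractable
(\FPT) in every case, see Theorem~\ref{thm:fpt}.}
\label{tab:results}
\smallskip
\begin{tabular}{lll}
\toprule
Objectives & In \cite{BFRT22} & Proved here\\
\midrule
B\"uchi; reachability on trees & \NP-complete & \NP-complete\\
co-B\"uchi & \NP-hard, in \NEXP & \NEXP-complete\\
Reachability, safety, Boolean B\"uchi, & \NEXP-complete & \NEXP-complete\\
\quad parity, Muller, Streett, Rabin & & \\
\bottomrule
\end{tabular}
\end{table}

First, we obtain the three upper bounds (Theorems~\ref{thm:fpt},
\ref{thm:nexp} and~\ref{thm:buchi}) from one observation. Choose one play for
each Pareto-optimal payoff of a solution. These plays form a tree, and reading
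their payoffs from left to right gives a word with at most $2^t$ letters. The
word alone is a certificate, because the tree can be recovered by context-free
parsing (Proposition~\ref{prop:cert}). We thus never need to bound the memory of
a strategy, to shorten plays, or to verify a guessed strategy. We do not need
the auxiliary Challenger-Prover game of~\cite{BFRT22} either.

Second, we obtain all the \NEXP{} lower bounds (Theorem~\ref{thm:hard}) from one
reduction, whose arena consists of instances of one gadget. Player~0 writes down
the truth tables of some Skolem functions, one entry per play, and each
counterexample to the formula must be refuted by an entry. The reduction works
for reachability, safety and co-B\"uchi objectives. The five remaining types
contain co-B\"uchi as a special case, so they need no further construction.

No result about the SPS problem is assumed. We rely on standard algorithms for
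zero-sum games and for parsing, and on the hardness of SAT and of its
dependency quantified version.

\paragraph{Related Work.}
The closest work is~\cite{BFRT22}, which extends~\cite{BRT21}, and we keep
several of its ideas. For the upper bounds, these are to announce the
Pareto-optimal payoffs, to distribute witness plays among the successors of a
vertex, to punish deviations in a zero-sum game, and to merge witnesses in the
B\"uchi case. For the lower bounds, these are to view domination as covering, to
use one objective per literal, and to control the number of plays available to
Player~0 by a chain of choices of Player~1. What we add is the certificate with
its grammar, and the covering problem of Section~\ref{sec:dqbf}. The latter
replaces the succinct set cover problem of~\cite{BFRT22} by one in which
covering is plain inclusion between sets of literals.

A quantitative version of the SPS problem is solved in~\cite{BBR23}, again by
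bounding memory and by reusing the earlier lower bound. Related verification
problems are treated in~\cite{BRT22,BGR24}. Dependency quantified Boolean
formulas come from the study of multiplayer games with incomplete
information~\cite{PRA01}. Graf, Lin and Majumdar~\cite{GLM26} use them to prove
the \NEXP-hardness of multi-objective stochastic games. Covering valuations by
partial valuations is also the theme of the hardness proofs for DNF
minimization~\cite{AHMPS08}.

\paragraph{Structure.}
Section~\ref{sec:prelim} defines the problem and Section~\ref{sec:useful}
gathers some standard facts. Section~\ref{sec:fpt} introduces certificates and
derives the \FPT{} algorithm. Sections~\ref{sec:nexp} and~\ref{sec:buchi} deduce
the \NEXP{} and \NP{} upper bounds. Section~\ref{sec:hard} contains the lower
bounds and the case of trees, and Section~\ref{sec:concl} concludes.

\section{Preliminaries and Stackelberg-Pareto Synthesis Problem}
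\label{sec:prelim}

\subsection{Preliminaries}

\paragraph{Arenas, Plays and Strategies.}
An \emph{arena} $G=(V,V_0,V_1,E,v_0)$ is a finite directed graph $(V,E)$ without
dead ends, with an initial vertex $v_0$ and a partition of $V$ into the vertices
$V_0$ of Player~0 and $V_1$ of Player~1. It is a \emph{tree arena} if it is a
tree rooted at $v_0$ with a self-loop added at each leaf. \emph{Plays} and
\emph{histories} are the infinite and finite paths from $v_0$. A
\emph{strategy} $\sigma$ of Player~0 selects a successor after each history
ending in $V_0$. A play or history is \emph{consistent} with $\sigma$ if it
follows all these selections. Strategies from another vertex than $v_0$ are
defined likewise. A strategy \emph{ensures} a set of infinite paths if this set
contains all its consistent infinite paths.

\paragraph{Objectives.}
An \emph{objective} is a set of infinite paths. Let $\Inf(\rho)$ be the set of
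vertices that $\rho$ visits infinitely often. There are nine types of
objectives, each defined by a condition on $\rho$.
\begin{itemize}
\item \emph{Reachability}, $\Reach(T)$: $\rho$ visits $T$.
      \emph{Safety}, $\Safe(S)$: $\rho$ stays in $S$.
\item \emph{B\"uchi}, $\Buchi(B)$: $\Inf(\rho)$ meets $B$.
      \emph{Co-B\"uchi}, $\coBuchi(B)$: $\Inf(\rho)$ avoids $B$.
\item \emph{Boolean B\"uchi}, given sets $T_1,\dots,T_k$ and a Boolean formula
      over $x_1,\dots,x_k$: the formula holds when $x_i$ is read as
      ``$\Inf(\rho)$ meets $T_i$''.
\item \emph{Parity}, given $c\colon V\to\{0,\dots,d\}$: $\min c(\Inf(\rho))$ is
      even. \emph{Muller}, given $c$ and a list $Q$ of subsets of
      $\{0,\dots,d\}$: $c(\Inf(\rho))\in Q$.
\item \emph{Rabin}, given pairs $(E_i,F_i)$ of sets: for some $i$, $\Inf(\rho)$
      avoids $E_i$ and meets $F_i$. \emph{Streett}: the negation of this
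      condition.
\end{itemize}
The last seven types depend only on $\Inf(\rho)$, and we call them
\emph{prefix-independent}.

\subsection{Stackelberg-Pareto Synthesis Problem}

A \emph{Stackelberg-Pareto game} (SP game)
$\G=(G,\Omega_0,\Omega_1,\dots,\Omega_t)$ consists of an arena and $t+1\geq 2$
objectives of the same type. We write $|\G|$ for the length of its encoding. An
infinite path $\rho$ is \emph{won} if $\rho\in\Omega_0$, and \emph{lost}
otherwise. Its \emph{payoff} is the set
$\pay(\rho)=\{i\in\{1,\dots,t\}\mid\rho\in\Omega_i\}$. It is \emph{dominated} by
$\rho'$ if $\pay(\rho)\subsetneq\pay(\rho')$.

\begin{definition}
Given a strategy $\sigma$ of Player~0, a consistent play is
\emph{Pareto-optimal} if no consistent play dominates it. The strategy is a
\emph{solution} if all its Pareto-optimal plays are won. The \emph{SPS problem}
asks whether a given SP game has a solution.
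\end{definition}

As there are finitely many payoffs, a consistent play that is not Pareto-optimal
is dominated by one that is. Therefore
\begin{equation}\label{eq:sol}
\text{$\sigma$ is a solution}\iff
\text{each lost consistent play is dominated by a won consistent play.}
\end{equation}

\begin{example}\label{ex:small}
Let $v_0\in V_1$ have successors $u,a,l_1,l_2$. The only successor of $a$ is
$u$, and $u\in V_0$ has successors $w_1,w_2$. The vertices $w_i$ and $l_i$ only
have a self-loop. Choose B\"uchi objectives so that the plays ending in $w_i$
are won with payoff $\{i,3\}$, and those ending in $l_i$ are lost with payoff
$\{i\}$. Moving to $w_1$ after $v_0u$ and to $w_2$ after $v_0au$ is a solution.
If $a$ is deleted, a single history reaches $u$ and there is no solution.
\end{example}

\section{Useful Properties about the Objectives}\label{sec:useful}

For the upper bounds, the usual product construction lets us restrict attention
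to prefix-independent objectives.

\begin{lemma}\label{lem:product}
From a reachability or safety SP game $\G$, one can compute in time
$2^{O(t)}|\G|^{O(1)}$ a B\"uchi SP game, with the same $t$, that has a solution
if and only if $\G$ has one.
\end{lemma}

\begin{proof}
Let $A_i$ be the target of $\Omega_i$, or the complement of its safe set. Extend
each vertex $v$ with the set $I\subseteq\{0,\dots,t\}$ of indices $i$ such that
$A_i$ has been visited so far, $v$ included. Histories, plays and strategies of
the two arenas are in bijection. Since $I$ only grows along a play, $\Omega_i$
becomes the B\"uchi objective for $\{(v,I)\mid i\in I\}$ in the case of
reachability, and for $\{(v,I)\mid i\notin I\}$ in the case of safety.
\end{proof}

The \emph{colors} of a prefix-independent objective are the sets of vertices
that define it: $B$, the sets $T_i$, the nonempty sets $c^{-1}(j)$, or the sets
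$E_i$ and $F_i$. Knowing which colors meet $\Inf(\rho)$, one decides in
polynomial time whether $\rho$ satisfies the objective. We write $m$ for the
total number of colors of $\Omega_0,\dots,\Omega_t$, and we set $m=t+1$ for
reachability and safety, in line with Lemma~\ref{lem:product}. Notice that
$t,m\leq|\G|$.

We use the following two results. The first one is the algorithm for zero-sum
colored Muller games.

\begin{theorem}[\cite{CJKLS22}]\label{thm:muller}
Let an arena with $n$ vertices, sets of vertices $T_1,\dots,T_m$, and a family
$\mathcal{F}$ of subsets of $\{1,\dots,m\}$ be given. The vertices from which
Player~0 can ensure
$\{\rho\mid\{i\mid\Inf(\rho)\cap T_i\neq\emptyset\}\in\mathcal{F}\}$ can be
computed in time $2^{O(m\log m)}n^{O(1)}$.
\end{theorem}

\begin{theorem}[see~\cite{LL09}]\label{thm:cyk}
Whether a context-free grammar generates a given word is decidable in time
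polynomial in the sizes of the grammar and the word. Empty and unit rules are
allowed.
\end{theorem}

\section{Fixed-Parameter Complexity}\label{sec:fpt}

\begin{theorem}\label{thm:fpt}
For each of the nine types of objectives, the SPS problem can be solved in time
$2^{O(t2^t+m\log m)}|\G|^{O(1)}$.
\end{theorem}

For reachability, safety, B\"uchi and co-B\"uchi objectives, $m=t+1$ and the
only parameter is $t$. Otherwise $m$ is at most the total number of sets $T_i$,
the total number of priorities, or twice the total number of pairs. The
dependence on the Boolean formulas and on the lists $Q$ is polynomial. These are
the bounds stated in~\cite{BFRT22}, where the dependence on $t$ is also double
exponential and the dependence on $m$ includes a factor $m!$.

\subsection{Certificates}

Fix an SP game with prefix-independent objectives. For a set $P$ of payoffs, let
\[
\Omega_P=\Omega_0\cup\{\rho\mid\pay(\rho)\subsetneq p\text{ for some }p\in P\},
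\]
and let $U_P$ be the set of vertices from which Player~0 can ensure $\Omega_P$.
As $\Omega_P$ does not depend on finite prefixes, a strategy that ensures it
still does so after any consistent finite path. Hence
\begin{equation}\label{eq:stay}
\text{a path consistent with a strategy that ensures $\Omega_P$ stays in $U_P$.}
\end{equation}
In particular, a vertex of $U_P\cap V_1$ has all its successors in $U_P$, and a
vertex of $U_P\cap V_0$ has at least one.

\paragraph{The Grammar.}
The context-free grammar $\Gamma_P$ has the vertices of $U_P$ as nonterminals
and the payoffs of $P$ as terminals. Its rules for $v\in U_P$ are the following.
\begin{center}
\begin{tabular}{lll}
(R1) & $v\to u$ & if $v\in V_0$ and $u\in U_P$ is a successor of $v$;\\
(R2) & $v\to u_1\cdots u_k$ & if $v\in V_1$ and $u_1,\dots,u_k$ are all its
        successors, in a fixed order;\\
(R3) & $v\to p$ & if some won path from $v$ stays in $U_P$ and has payoff
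        $p\in P$;\\
(R4) & $v\to\varepsilon$ & always.
\end{tabular}
\end{center}

\begin{definition}
Let $w$ be a word of pairwise distinct payoffs and let $P$ be the set of its
letters. We call $w$ a \emph{certificate} if $v_0\in U_P$ and $\Gamma_P$
generates $w$ from $v_0$.
\end{definition}

In Example~\ref{ex:small}, the word $\{1,3\}\{2,3\}$ is a certificate. Indeed
$U_P=V$, and the word is derived with the rules $v_0\to u\,a\,l_1\,l_2$,
$u\to\{1,3\}$, $a\to\{2,3\}$ and $l_i\to\varepsilon$.

\begin{proposition}\label{prop:cert}
An SP game with prefix-independent objectives has a solution if and only if it
has a certificate.
\end{proposition}

\begin{proof}
Let $\sigma$ be a solution, and let $P$ be the set of payoffs of its
Pareto-optimal plays. For each $p\in P$, choose a consistent play $\rho_p$ with
payoff $p$. This play is won. The strategy $\sigma$ ensures $\Omega_P$, so all
consistent plays stay in $U_P$ by~\eqref{eq:stay}. Take $N$ such that the plays
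$\rho_p$ have pairwise distinct prefixes of length $N$. The consistent histories
of length at most $N$, labeled by their last vertices, form a partial derivation
tree from $v_0$ that uses (R1) and (R2). For each $p$, apply (R3) at the leaf
that is a prefix of $\rho_p$, and produce $p$. The rest of $\rho_p$ is the path
required by this rule. Apply (R4) at the other leaves. The derived word contains
each element of $P$ exactly once, so it is a certificate.

Conversely, fix a set $P$. We prove the following by induction on derivation
trees.
\begin{quote}
If $\Gamma_P$ generates a word $w$ from $v$, then some strategy from $v$ ensures
$\Omega_P$ and has, for each letter $p$ of $w$, a consistent won path with
payoff $p$.
\end{quote}
Consider the rule at the root. For (R4), use that $v\in U_P$. For (R3), Player~0
follows the path given by the rule as long as Player~1 does. This path is won,
hence it lies in $\Omega_P$. If Player~1 leaves it, the vertex he moves to is
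still in $U_P$, and Player~0 ensures $\Omega_P$ from there. For (R1), Player~0
moves to $u$ and continues with the strategy of the subtree. For (R2), he waits
for Player~1 to move to some $u_i$ and continues with the strategy of the $i$th
subtree. In each case, prefix-independence gives both required properties.

Now apply this to a certificate and to $v=v_0$. A lost consistent play belongs
to $\Omega_P$, so its payoff is strictly included in some $p\in P$. This $p$ is
the payoff of a won consistent play. By~\eqref{eq:sol}, the strategy is a
solution.
\end{proof}

\subsection{Checking and Enumerating Certificates}

\begin{lemma}\label{lem:check}
Whether a word of pairwise distinct payoffs is a certificate can be decided in
time $2^{O(t+m\log m)}|\G|^{O(1)}$.
\end{lemma}

\begin{proof}
The set $P$ of letters has at most $2^t$ elements. For each of the $2^m$ sets of
colors, compute the payoff of a path that visits exactly these colors infinitely
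often, and whether it is won. This describes $\Omega_P$ by a family
$\mathcal{F}$, so Theorem~\ref{thm:muller} yields $U_P$. For each $p\in P$, the
same theorem yields the rules $v\to p$: apply it to the subgraph induced by
$U_P$, with all vertices given to Player~0 and the objective ``won with payoff
$p$''. The other rules are read off the arena. Conclude with
Theorem~\ref{thm:cyk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Apply Lemma~\ref{lem:product} if the objectives are reachability or safety
objectives. Then run the test of Lemma~\ref{lem:check} on all the words of
pairwise distinct payoffs, of which there are at most
$(2^t+1)^{2^t}=2^{O(t2^t)}$. This is correct by Proposition~\ref{prop:cert}.
\end{proof}

\begin{remark}
The term $t2^t$ can be lowered to $2^t$, which is its value in the algorithm
of~\cite{BFRT22}. The second half of the proof of Proposition~\ref{prop:cert}
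allows repeated letters. It thus suffices to test, for each of the $2^{2^t}$
sets $P$, whether $\Gamma_P$ generates from $v_0$ some word containing all the
letters of $P$. These words are recognized by a finite automaton with $2^{|P|}$
states. Whether a context-free grammar and a finite automaton have a word in
common is decidable in polynomial time.
\end{remark}

\section{\NEXP{} Membership}\label{sec:nexp}

\begin{theorem}\label{thm:nexp}
For each of the nine types of objectives, the SPS problem is in \NEXP.
\end{theorem}

\begin{proof}
Proceed as for Theorem~\ref{thm:fpt}, but guess the word instead of enumerating
all of them. It takes $O(t2^t)$ bits. Since $t,m\leq|\G|$, the construction of
Lemma~\ref{lem:product} and the test of Lemma~\ref{lem:check} together take
exponential time.
\end{proof}

\section{\NP{} Membership for B\"uchi Objectives}\label{sec:buchi}

\begin{theorem}\label{thm:buchi}
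For B\"uchi objectives, the SPS problem is in \NP.
\end{theorem}

Let $\Omega_i=\Buchi(B_i)$ for $i\in\{0,\dots,t\}$. We show that short
certificates exist and that they can be checked in polynomial time.

\begin{lemma}\label{lem:short}
If a B\"uchi SP game has a certificate, then it has one with at most $|V|$
letters.
\end{lemma}

\begin{proof}
Take a derivation of a certificate whose set of letters is $P$. Each $p\in P$ is
produced by a rule $v_p\to p$. The path behind this rule eventually stays in a
strongly connected component $C_p$ of the subgraph induced by $U_P$. Replace it
by a path from $v_p$ in $U_P$ that visits exactly the vertices of $C_p$
infinitely often. The new path is still won, and its payoff $q(C_p)$ contains
$p$ and depends only on $C_p$.

The set $P'=\{q(C_p)\mid p\in P\}$ has at most $|V|$ elements. Moreover
$\Omega_P\subseteq\Omega_{P'}$, so $U_P\subseteq U_{P'}$. Hence $\Gamma_{P'}$
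contains the rules (R1), (R2) and (R4) of $\Gamma_P$, as well as the rules
$v_p\to q(C_p)$. In the derivation, replace each rule $v_p\to p$ by
$v_p\to q(C_p)$, or by $v_p\to\varepsilon$ if this letter has already been
produced. We get a certificate whose set of letters is $P'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:buchi}]
Guess a word of at most $|V|$ distinct payoffs, and let $P$ be its set of
letters. By Proposition~\ref{prop:cert}, Lemma~\ref{lem:short} and
Theorem~\ref{thm:cyk}, it remains to build $\Gamma_P$ in polynomial time. For
$p\in P$, let $N_p$ be the union of the sets $B_i$ with
$i\in\{1,\dots,t\}\setminus p$.

We have $\pay(\rho)\subsetneq p$ if and only if $\Inf(\rho)$ avoids
$N_p\cup B_j$ for some $j\in p$. Let $A_0,\dots,A_{s-1}$ list the set $V$ and all
the sets $N_p\cup B_j$ with $p\in P$ and $j\in p$. Then $\Omega_P$ says that
$B_0$ is visited infinitely often or some $A_i$ is not. Extend the arena with a
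counter modulo $s$, which advances when its value is $i$ and the current vertex
is in $A_i$. Give priority $0$ to the vertices of $B_0$, priority $1$ to the
other vertices where the counter advances, and priority $2$ to the rest. This
turns $\Omega_P$ into a parity objective with three priorities. Such games are
solved in polynomial time~\cite{Zie98}, which gives $U_P$.

Finally, consider the strongly connected components of the subgraph induced by
$U_P\setminus N_p$. Call one of them good if it contains a cycle and meets $B_0$
and each $B_j$ with $j\in p$. Then $v\to p$ is a rule if and only if a good
component can be reached from $v$ inside $U_P$.
\end{proof}

\section{\NEXP-Hardness}\label{sec:hard}

\begin{theorem}\label{thm:hard}
The SPS problem is \NEXP-hard for reachability, safety, co-B\"uchi, Boolean
B\"uchi, parity, Muller, Streett and Rabin objectives.
\end{theorem}

We begin with tree arenas, where the idea is visible on a small scale: each
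constraint is a lost play, which Player~0 has to dominate by one of his choices.

\subsection{\NP-Completeness on Tree Arenas}

\begin{theorem}\label{thm:tree}
On tree arenas, the SPS problem is \NP-complete for reachability objectives and
\NP-hard for B\"uchi objectives.
\end{theorem}

\begin{proof}
On a tree, a strategy is a choice of one successor for each vertex of $V_0$, and
there are at most $|V|$ plays. So we can guess a strategy and
check~\eqref{eq:sol} in polynomial time.

For hardness, we adapt the set cover reduction of~\cite{BFRT22} to SAT. Take a
CNF formula with clauses $C_1,\dots,C_s$. The root belongs to Player~1. Its
children are one leaf for each clause and one vertex of Player~0 for each
variable $y$, the latter having two leaves $y$ and $\neg y$ as children. The
targets of $\Omega_0$ and $\Omega_{s+1}$ are the set of all literal leaves. For
$1\leq i\leq s$, the target of $\Omega_i$ consists of the leaf $C_i$ and the
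literals of $C_i$. A strategy is a valuation. The lost plays are those ending in
a leaf $C_i$. Such a play has payoff $\{i\}$, and it is dominated exactly when
the strategy chooses a literal of $C_i$. Thus the solutions are the satisfying
valuations. All targets consist of leaves, so the objectives can equally be read
as B\"uchi objectives.
\end{proof}

\subsection{Dependency Quantified Boolean Formulas as a Covering Problem}
\label{sec:dqbf}

We identify a valuation with the set of literals that it makes true, and a
clause with the set of its literals. A \emph{dependency quantified Boolean
formula} (DQBF) consists of a set $X$ of universal variables, existential
variables $y_1,\dots,y_r$ with dependency sets $D_1,\dots,D_r\subseteq X$, and a
CNF formula $\psi$ over $Z=X\cup\{y_1,\dots,y_r\}$. Consider functions
$f_1,\dots,f_r$, where $f_j$ maps each valuation of $D_j$ to one of the literals
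$y_j,\neg y_j$. They extend each valuation $\alpha$ of $X$ to the valuation
\[
\alpha^f=\alpha\cup\{f_j(\alpha|_{D_j})\mid 1\leq j\leq r\}
\]
of $Z$. The DQBF is \emph{true} if there are such functions for which every
$\alpha^f$ satisfies $\psi$.

\begin{theorem}[\cite{PRA01}]\label{thm:dqbf}
Deciding whether a DQBF is true is \NEXP-complete.
\end{theorem}

Requiring $\psi$ to be in CNF is no restriction, by the Tseitin transformation
with new existential variables that depend on all of $X$. We delete tautological
clauses, and we add unused variables if needed so that $r\geq 2$. We now define
three kinds of sets of literals. Below, $d$ ranges over the valuations of $D_j$.
\begin{itemize}
\item An \emph{answer of type $j$} is a set $d\cup\{y_j\}$ or
      $d\cup\{\neg y_j\}$.
\item A \emph{query of type $j$} is a set $d\cup\{y_j,\neg y_j\}$.
\item A \emph{counterexample} to a clause $C$ of $\psi$ is a valuation of $Z$
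      that is disjoint from $C$.
\end{itemize}
Queries and counterexamples are called \emph{tests}. A \emph{cover} is a set of
answers, with at most $2^{|D_j|}$ answers of type $j$ for each $j$, such that
every test includes one of these answers.

\begin{lemma}\label{lem:cover}
The DQBF is true if and only if it has a cover.
\end{lemma}

\begin{proof}
Given functions $f_1,\dots,f_r$, let $\mathcal{A}_f$ consist of the answers
$d\cup\{\neg f_j(d)\}$ for all $j$ and $d$, where $\neg\neg y_j$ means $y_j$. It
has $2^{|D_j|}$ answers of type $j$, and each query includes one of them. A
valuation of $Z$ includes no member of $\mathcal{A}_f$ exactly when it is of the
form $\alpha^f$. Therefore $\mathcal{A}_f$ is a cover if and only if no
$\alpha^f$ is a counterexample, that is, every $\alpha^f$ satisfies $\psi$.

It remains to see that every cover is of the form $\mathcal{A}_f$. The only
answers included in the query $d\cup\{y_j,\neg y_j\}$ are $d\cup\{y_j\}$ and
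$d\cup\{\neg y_j\}$. A cover contains one of these two for each of the
$2^{|D_j|}$ valuations $d$. By the bound on its size, it contains exactly one,
and this defines $f_j(d)$.
\end{proof}

\subsection{\NEXP-Hardness for Reachability, Safety and Co-B\"uchi SP Games}

Consider the following \emph{families} of sets of literals: for each $j$ the
answers of type $j$, for each $j$ the queries of type $j$, and for each clause
$C$ the counterexamples to $C$. The members of a family are exactly the unions
obtained by picking one \emph{option} $A\subseteq\{z,\neg z\}$ for each variable
$z\in Z$, from the following nonempty lists.
\begin{center}
\begin{tabular}{ll}
\toprule
Family & Options for the variable $z$\\
\midrule
Answers of type $j$ & $\{z\}$ and $\{\neg z\}$ if $z\in D_j\cup\{y_j\}$;
   \ $\emptyset$ otherwise\\
Queries of type $j$ & $\{z\}$ and $\{\neg z\}$ if $z\in D_j$;
   \ $\{z,\neg z\}$ if $z=y_j$; \ $\emptyset$ otherwise\\
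Counterexamples to $C$ & those of $\{z\}$ and $\{\neg z\}$ that are disjoint
   from $C$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{The Gadget.}
Write $Z=\{z_1,\dots,z_n\}$. The gadget of a family has vertices
$c_1,\dots,c_n$, and one \emph{option vertex} $(z_i,A)$ for each option $A$ for
$z_i$, with edges $c_i\to(z_i,A)\to c_{i+1}$. It is entered at $c_1$. In the
\emph{cyclic} version, $c_{n+1}$ is $c_1$. In the \emph{acyclic} version,
$c_{n+1}$ is an extra vertex that only has a self-loop.

\paragraph{The Arena.}
Take a separate gadget for each family. Player~0 owns the vertices of the answer
gadgets, and Player~1 owns all other vertices. The initial vertex $v_0$ has an
edge to the entry of each test gadget. For each $j$, it is also connected to the
entry of the answer gadget of type $j$ through a chain of $|D_j|$ diamonds, as
in Figure~\ref{fig:gadget}. Exactly $2^{|D_j|}$ histories thus arrive at this
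gadget from outside. Every play enters one gadget and never leaves it.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,xscale=1.3,yscale=0.8,font=\small,
  sq/.style={draw,rectangle,minimum size=6mm,inner sep=1pt},
  ro/.style={draw,rectangle,rounded corners=3mm,minimum size=7mm,inner sep=3pt}]
\node[sq] (v)  at (0,0) {$v_0$};
\node[sq] (e0) at (1,0) {};
\node[sq] (a)  at (2,1) {};
\node[sq] (b)  at (2,-1) {};
\node[sq] (e1) at (3,0) {};
\node[ro] (c1) at (4,0) {$c_1$};
\node[ro] (x)  at (5,1) {$\{x\}$};
\node[ro] (nx) at (5,-1) {$\{\neg x\}$};
\node[ro] (c2) at (6,0) {$c_2$};
\node[ro] (y)  at (7,1) {$\{y_1\}$};
\node[ro] (ny) at (7,-1) {$\{\neg y_1\}$};
\node[ro] (c3) at (8,0) {$c_3$};
\node[ro] (o)  at (9,0) {$\emptyset$};
\foreach \s/\e in {v/e0,e0/a,e0/b,a/e1,b/e1,e1/c1,c1/x,c1/nx,x/c2,nx/c2,
                   c2/y,c2/ny,y/c3,ny/c3,c3/o}
  \draw[->] (\s) -- (\e);
\draw[->] (o) -- (9,-1.9) -- (4,-1.9) -- (c1);
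\end{tikzpicture}
\caption{The cyclic answer gadget of type $1$ and its chain of diamonds, for
$Z=\{x,y_1,y_2\}$ and $D_1=\{x\}$. Square vertices belong to Player~1.}
\label{fig:gadget}
\end{figure}

\paragraph{Objectives.}
Player~1 has one objective $\Omega_\ell$ for each literal $\ell$ over $Z$. Let
$z$ be the variable of $\ell$. Over all gadgets, let $H_\ell$ be the set of
option vertices $(z,A)$ with $\ell\in A$, and $K_\ell$ the set of those with
$\ell\notin A$. Let $W$ and $L$ be the sets of vertices of the answer gadgets and
of the test gadgets, respectively. We define three games, each constructible in
polynomial time.
\begin{center}
\begin{tabular}{llll}
\toprule
Type & Gadgets & $\Omega_0$ & $\Omega_\ell$\\
\midrule
Co-B\"uchi & cyclic & $\coBuchi(L)$ & $\coBuchi(H_\ell)$\\
Safety & acyclic & $\Safe(V\setminus L)$ & $\Safe(V\setminus H_\ell)$\\
Reachability & acyclic & $\Reach(W)$ & $\Reach(K_\ell)$\\
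\bottomrule
\end{tabular}
\end{center}
In all three games, a play is won if and only if it enters an answer gadget. Let
$\lambda(\rho)=\{\ell\mid\rho\notin\Omega_\ell\}$ be the complement of the
payoff of $\rho$. Then $\rho$ is dominated by $\rho'$ if and only if
$\lambda(\rho')\subsetneq\lambda(\rho)$. The next lemma is the only step where
the three games are treated differently.

\begin{lemma}\label{lem:gadget}
Let $h$ be a history that has just entered the gadget of a family.
\begin{enumerate}
\item[(a)] For each play $\rho$ extending $h$, the set $\lambda(\rho)$ includes
a member of the family.
\item[(b)] Each member of the family equals $\lambda(\rho)$ for some play $\rho$
extending $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
In an acyclic gadget, a play visits exactly one option vertex per variable.
Hence it misses $K_\ell$ if and only if it visits $H_\ell$. For both safety and
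reachability, $\lambda(\rho)$ is therefore the union of the visited options,
which gives (a) and (b).

In a cyclic gadget, $\lambda(\rho)$ is the union of the options visited
infinitely often. There is at least one such option per variable, which gives
(a). Picking the same options in every round gives (b).
\end{proof}

\begin{proposition}\label{prop:reduction}
Each of the three games has a solution if and only if the DQBF has a cover.
\end{proposition}

\begin{proof}
Suppose that there is a cover. For each $j$, assign its answers of type $j$ to
distinct histories arriving at the corresponding gadget. Player~0 owns the whole
gadget. By Lemma~\ref{lem:gadget}(b), he can extend each of these histories to a
play whose set $\lambda$ is the assigned answer. He plays arbitrarily elsewhere.
Let $\rho$ be a lost play. It enters a test gadget, so $\lambda(\rho)$ includes
a test by Lemma~\ref{lem:gadget}(a). This test includes an answer of the cover,
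which is $\lambda(\rho')$ for a won consistent play $\rho'$. The inclusion is
strict, since an answer has one literal over $\{y_1,\dots,y_r\}$ and a test has
at least two. So $\rho'$ dominates $\rho$, and the strategy is a solution
by~\eqref{eq:sol}.

Conversely, let $\sigma$ be a solution. Exactly $2^{|D_j|}$ consistent plays
enter the answer gadget of type~$j$. For each such play $\rho'$, use
Lemma~\ref{lem:gadget}(a) to select an answer of type $j$ included in
$\lambda(\rho')$. We claim that the selected answers form a cover. By
Lemma~\ref{lem:gadget}(b), any test equals $\lambda(\rho)$ for a play $\rho$
that enters a test gadget. This play is lost, and it is consistent with $\sigma$
as it never visits $V_0$. By~\eqref{eq:sol}, it is dominated by a won consistent
play $\rho'$. The test then includes $\lambda(\rho')$, and so it includes the
answer selected for $\rho'$.
\end{proof}

\subsection{\NEXP-Hardness for the Other Prefix-Independent Objectives}

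\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Theorem~\ref{thm:dqbf}, Lemma~\ref{lem:cover} and
Proposition~\ref{prop:reduction} give the result for reachability, safety and
co-B\"uchi objectives. For the other types, let $B\subseteq V$, and let $c$ be
$1$ on $B$ and $2$ elsewhere. On the same arena, $\coBuchi(B)$ coincides with
each of the following objectives:
\begin{itemize}
\item the Boolean B\"uchi objective with $T_1=B$ and formula $\neg x_1$;
\item the parity objective for $c$, and the Muller objective for $c$ and
      $Q=\{\{2\}\}$;
\item the Streett objective with the single pair $(\emptyset,B)$, and the Rabin
      objective with the single pair $(B,V)$.\qedhere
\end{itemize}
\end{proof}

\section{Conclusion}\label{sec:concl}

Theorems~\ref{thm:fpt}, \ref{thm:nexp}, \ref{thm:buchi}, \ref{thm:hard}
and~\ref{thm:tree} establish all of Table~\ref{tab:results}. The SPS problem is
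fixed-parameter tractable for the nine types of objectives. It is \NP-complete
for B\"uchi objectives and for reachability objectives on trees, and
\NEXP-complete for the eight types other than B\"uchi on general arenas.

The proofs also explain why B\"uchi and co-B\"uchi objectives differ so much.
With B\"uchi objectives, one tour of a strongly connected component is at least
as good as any other way of staying in it, so one letter per component is
enough. With co-B\"uchi objectives, a component can have exponentially many
cycles with incomparable payoffs, which is enough to encode the truth table of a
Skolem function. A natural next question is whether certificates of the same
kind can simplify the quantitative case of~\cite{BBR23}.

\end{document}
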